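\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\title[Schr\"odinger cocycles over expanding circle endomorphisms]
{A short proof of positive Lyapunov exponent for Schr\"odinger cocycles
over expanding circle endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bjerkl\"ov's bound $L(E)>(\log\la)/4$, valid at all
energies, for Schr\"odinger cocycles over $x\mapsto bx \pmod 1$ with large
coupling $\la$ and $b\geq\la^3$. The proof averages a one-step inequality over
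the $b$ preimages of a point, and only needs $b$ to exceed a constant
independent of $\la$. One further argument gives $L(E)\geq\log\la-C$ for every
$b\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq 2$ and put $T(x)=bx \pmod 1$ on $\T=\R/\Z$. To a continuous
potential function $v:\T\to\R$, a coupling constant $\la>0$ and an energy
$E\in\R$ we associate the matrices
$$
A(x)=\begin{pmatrix}0&1\\-1&V(x)\end{pmatrix},\qquad V(x)=\la v(x)-E,
$$
and their products $A^n(x)=A(T^{n-1}x)\cdots A(Tx)A(x)$. The Lyapunov exponent of
this Schr\"odinger cocycle is
$$
L(E)=\lim_{n\to\infty}\frac1n\int_\T\log\|A^n(x)\|\,dx\geq0 .
$$
This note concerns lower bounds on $L(E)$ of order $\log\la$ which hold for all
$E$ at once (compare \cite[Problem 5]{d}).

We first recall some earlier work. For non-constant $v$ the exponent is positive
at almost every energy \cite{dk}. At large coupling, bounds of order $\log\la$
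outside a small set of energies are given in \cite{shs}. Bounds for all energies
follow from Herman's method \cite{h} when $v$ is a non-constant trigonometric
polynomial. They were obtained by Zhang \cite{z}, and more generally by Chiem
\cite{c}, for classes of functions which are monotone on $(0,1)$ and hence jump
at $0$. For large $b$, positivity at fixed coupling is studied in \cite{bb}, and
the fibered exponents of monotone families of circle maps are compared with their
random counterparts in \cite{bk}.

Bjerkl\"ov \cite{bj} treated the following class of potential functions. As noted
there, it contains every non-constant real-analytic function.

\begin{defi}\label{def_v}
A $C^1$-function $v:\T\to\R$ belongs to $\mathcal V^1(\T,\R)$ if one can find
$\ve_0,\beta>0$ and an integer $s\geq1$ such that each of the sets
$$
\{x\in\T:|v(x)-a|<\ve\},\qquad a\in\R,\quad 0<\ve\leq\ve_0,
$$
is a union of at most $s$ intervals of length $\leq\ve^\beta$.
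\end{defi}

Our main purpose is to give a short proof of the following statement. The case
$b\geq\la^3$ is the main theorem of \cite{bj}.

\begin{thm}\label{thm1}
For each $v\in\mathcal V^1(\T,\R)$ there is $\la_0=\la_0(v)>0$ with the following
property. If $\la\geq\la_0$ and $b\geq 8s$, and in particular if $\la\geq\la_0$
and $b\geq\la^3$, then $L(E)>(\log\la)/4$ for all $E\in\R$.
\end{thm}

The proof is contained in Sections \ref{s_prel} and \ref{s_proof1}. In Section
\ref{s_proof2}, which is not needed for Theorem \ref{thm1}, we use the same
set-up to remove the condition on $b$ and to obtain the sharp coefficient of
$\log\la$.

\begin{thm}\label{thm2}
For each $v\in\mathcal V^1(\T,\R)$ there is $C=C(v)$ such that
$L(E)\geq\log\la-C$ for all $\la>0$, all $b\geq2$ and all $E\in\R$.
\end{thm}

\begin{rem}
(a) The proof in \cite{bj}, which builds on Viana's admissible curves \cite{v},
follows a column vector forward in time. Its direction must be shown to vary
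slowly along each branch of $T^{-n}$, and this is why $b$ has to grow with $\la$.
We follow a row of $A^n(x)$ instead. The matrix $A(x)$ then acts last, on a vector
which depends only on $Tx$. All $b$ preimages of a point thus act on exactly the
same vector, and it is irrelevant how that vector varies with the point. No
derivative estimates, cylinder sets or limit theorems are needed.

(b) Averaging over preimages is not a new device. Andersson, Carrasco and Saghin
\cite{acs} use it, for the inverse of the derivative cocycle, to estimate
exponents of torus endomorphisms (see also \cite{js}). Since transposition and
inversion are conjugate in $SL(2,\R)$, the step from \eqref{mean} to
\eqref{step} below is a form of their argument. A related averaging over finite
sets of translations appears in \cite{bb}. Our weighted norm corresponds to the
diagonal conjugation used in \cite[Appendix A]{z}, and Lemma \ref{L_large} is
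standard. What we add is the observation that, in this norm, a count of preimages
gives the required one-step bound, together with the argument of Section
\ref{s_proof2}.

(c) It is asked in \cite{bj} whether $b$ can be chosen independently of $\la$, and
the case of real-analytic $v$ with arbitrary $b\geq2$ is mentioned there as open.
Theorems \ref{thm1} and \ref{thm2} settle these two questions. Neither proof uses
that $v$ is differentiable.
\end{rem}

\section{Preliminaries}\label{s_prel}

\subsection{Constants}
Let $v\in\mathcal V^1(\T,\R)$, with $\ve_0,\beta,s$ as in Definition \ref{def_v},
and let $\la\geq1$. We fix $0<\ve\leq\min(1,\ve_0)$ such that $s\ve^\beta\leq1/8$,
and set
$$
\kappa=4+2(\max v-\min v),\qquad K=\kappa\la .
$$
The numbers $\ve$ and $\kappa$ depend only on $v$.

\subsection{Action on row vectors}
For a row vector $\xi=(p,q)\neq0$ we have
$$
\xi A(x)=(-q,\;p+V(x)q).
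$$
We call $t=-p/q\in\R\cup\{\infty\}$ the \emph{slope} of $\xi$, and we use the norm
$$
\|\xi\|_K=\max(|p|/K,\,|q|).
$$
Let $\xi_0(x)=(0,1)$ and $\xi_n(x)=(0,1)A^n(x)$. From $A^{n+1}(x)=A^n(Tx)A(x)$ we
get
\begin{equation}\label{rec}
\xi_{n+1}(x)=\xi_n(Tx)A(x),
\end{equation}
and from $\|\xi_n(x)\|_K\leq\|A^n(x)\|$ we get
\begin{equation}\label{lower}
L(E)\geq\limsup_{n\to\infty}\frac1n\int_\T\log\|\xi_n(x)\|_K\,dx .
\end{equation}

\subsection{Bounds}
\begin{lemma}\label{L_large}
If $|V(x)|\geq2\la$ for all $x\in\T$, then $L(E)\geq\log\la$.
\end{lemma}
\begin{proof}
If $|p|\leq|q|$, then $|p+V(x)q|\geq\la|q|\geq|q|$. By \eqref{rec} and induction,
the second entry of $\xi_n(x)$ therefore has modulus at least $\la^n$. Now use
\eqref{lower}.
\end{proof}

Both theorems hold at the energies covered by this lemma. From now on we may
therefore assume that $|V|<2\la$ at some point, so that
\begin{equation}\label{small}
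|V(x)|\leq K/2\quad\text{for all }x\in\T .
\end{equation}

\begin{lemma}\label{L_step}
Let $\xi\neq0$ have slope $t$, and let $x\in\T$ and $0<\eta\leq1$. Then
$\|\xi A(x)\|_K\geq K^{-1}\|\xi\|_K$. If moreover $|V(x)-t|\geq\eta\la$, then
$\|\xi A(x)\|_K\geq\eta\la\|\xi\|_K$.
\end{lemma}
\begin{proof}
If $|p|\leq K|q|$, then $\|\xi\|_K=|q|$ and
$\|\xi A(x)\|_K=|q|\max(K^{-1},|V(x)-t|)$. If $|p|>K|q|$, then \eqref{small} gives
$\|\xi A(x)\|_K\geq|p+V(x)q|\geq|p|/2=(K/2)\|\xi\|_K\geq\la\|\xi\|_K$.
\end{proof}

\subsection{Preimages}
The set $T^{-1}(y)$ consists of $b$ points spaced $1/b$ apart. For bounded
measurable $f$, a change of variables on each branch of $T$ gives
\begin{equation}\label{avg}
\int_\T f(x)\,dx=\int_\T\frac1b\sum_{Tx=y}f(x)\,dy .
\end{equation}

\begin{lemma}\label{L_count}
Let $b\geq8s$, $y\in\T$ and $t\in\R\cup\{\infty\}$. Then $|V(x)-t|<\ve\la$ for at
most $b/4$ of the points $x\in T^{-1}(y)$.
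\end{lemma}
\begin{proof}
For $t=\infty$ there is no such point. Otherwise the inequality reads
$|v(x)-(E+t)/\la|<\ve$, so it confines $x$ to at most $s$ intervals of length
$\leq\ve^\beta$. These contain at most $s(b\ve^\beta+1)\leq b/8+b/8$ points of
$T^{-1}(y)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s_proof1}

Put $\la_0=\max(2\kappa/\ve^3,\,8s)$, and let $\la\geq\la_0$ and $b\geq8s$. The
condition on $b$ holds automatically if $b\geq\la^3$.

Take any $y\in\T$ and any $\xi\neq0$. By Lemmas \ref{L_step} and \ref{L_count},
the ratio $\|\xi A(x)\|_K/\|\xi\|_K$ is at least $\ve\la\geq1$ for at least three
quarters of the points $x\in T^{-1}(y)$, and at least $1/K$ for the others. Hence
\begin{equation}\label{mean}
\frac1b\sum_{Tx=y}\log\frac{\|\xi A(x)\|_K}{\|\xi\|_K}
\geq\frac34\log(\ve\la)-\frac14\log K
=\frac14\log\frac{\ve^3\la^2}{\kappa}\geq\frac14\log(2\la).
\end{equation}
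We apply this with $\xi=\xi_n(y)$ and integrate over $y$. By \eqref{avg} and
\eqref{rec},
\begin{equation}\label{step}
\begin{aligned}
\int_\T\log\|\xi_{n+1}(x)\|_K\,dx
&=\int_\T\frac1b\sum_{Tx=y}\log\|\xi_n(y)A(x)\|_K\,dy\\
&\geq\int_\T\log\|\xi_n(y)\|_K\,dy+\frac14\log(2\la).
\end{aligned}
\end{equation}
Since $\|\xi_0\|_K=1$, induction and \eqref{lower} give
$L(E)\geq\frac14\log(2\la)>\frac14\log\la$. \qed

\section{Proof of Theorem \ref{thm2}}\label{s_proof2}

Now let $b\geq2$ be arbitrary. We keep the assumptions $\la\geq1$ and
\eqref{small}, and write $|X|$ for the Lebesgue measure of $X\subset\T$. Let
$t_n(x)$ be the slope of $\xi_n(x)$. By \eqref{rec},
\begin{equation}\label{slope}
t_0=0,\qquad t_{n+1}(x)=\frac1{V(x)-t_n(Tx)},
\end{equation}
where $1/0=\infty$ and $1/\infty=0$. According to Lemma \ref{L_step}, the step
from $\xi_n(Tx)$ to $\xi_{n+1}(x)$ expands by at least $\eta\la$ outside the set
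$$
R_n(\eta)=\{x\in\T:|V(x)-t_n(Tx)|<\eta\la\}.
$$
We shall bound the measure of this set uniformly in $n$. The first lemma takes
the place of Lemma \ref{L_count}.

\begin{lemma}\label{L_escape}
There are an integer $k\geq1$ and numbers $0<\theta<1$ and
$0<\eta_0\leq\min(\ve,\ve_0/2)$ such that, for all $n\geq0$, $y\in\T$ and
$0<\eta\leq\eta_0$, at most $\theta b^k$ points of $T^{-k}(y)$ lie in
$R_n(\eta)$. These constants depend only on $v$ and $b$, and they are the same
for all $b\geq8s$.
\end{lemma}
\begin{proof}
For $b\geq8s$, apply Lemma \ref{L_count} with $t=t_n(y)$, and take $k=1$,
$\theta=1/4$ and $\eta_0=\min(\ve,\ve_0/2)$.

Let $b<8s$. Since $v$ is continuous and non-constant, there is a largest integer
$j\geq0$ such that $b^{-j}$ is a period of $v$. Put $h=b^{-j-1}$. Each $t_n$ has
period $b^{-j}$, so $t_n\circ T$ has period $h$, whereas $v$ does not. By
continuity we can choose $k>j$, a half-open interval $J$ of length $b^{-k}$ and
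$0<\eta_0\leq\min(\ve,\ve_0/2)$ such that
$$
|v(x+h)-v(x)|\geq2\eta_0\quad\text{for all }x\in J.
$$
Given $y$, let $x$ be the point of $J$ with $T^kx=y$. Then $T^k(x+h)=y$ as well.
If $x$ and $x+h$ both belonged to $R_n(\eta)$, then $V(x)$ and $V(x+h)$ would both
be at distance less than $\eta_0\la$ from $t_n(Tx)$, contradicting the choice of
$J$. So we can take $\theta=1-b^{-k}$.
\end{proof}

\begin{lemma}\label{L_rare}
Put $C_1=2^\beta sk/(1-\theta)$. Then $|R_n(\eta)|\leq C_1\eta^\beta$ for all
$n\geq0$ and all $1/\la\leq\eta\leq\eta_0$.
\end{lemma}
\begin{proof}
Write $R_n=R_n(\eta)$ and $S=\{x:|V(x)|<2\eta\la\}$. Definition \ref{def_v} gives
$|S|\leq s(2\eta)^\beta$. If $Tx\notin R_n$, then \eqref{slope} shows that
$|t_{n+1}(Tx)|\leq1/(\eta\la)\leq\eta\la$. If in addition $x\in R_{n+1}$, it
follows that $x\in S$. Thus
$$
R_0\subset S,\qquad R_{n+1}\subset S\cup T^{-1}(R_n).
$$
We iterate these inclusions and use that $T$ preserves Lebesgue measure. This
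gives $|R_n|\leq k|S|$ for $n<k$, and for all $n\geq0$
$$
|R_{n+k}|\leq k|S|+|R_{n+k}\cap T^{-k}(R_n)|\leq k|S|+\theta|R_n|.
$$
The last inequality is Lemma \ref{L_escape} combined with \eqref{avg} for the map
$T^k$. By induction, $|R_n|\leq k|S|/(1-\theta)$ for all $n$.
\end{proof}

We can now finish the proof. If $0<\la<1/\eta_0$, then
$L(E)\geq0>\log(\eta_0\la)$. Suppose that $\la\geq1/\eta_0$. We claim that for
every $x\in\T$
$$
\log\frac{\|\xi_{n+1}(x)\|_K}{\|\xi_n(Tx)\|_K}\geq
\log(\eta_0\la)-\int_{1/\la}^{\eta_0}\mathbf 1_{R_n(\eta)}(x)\,\frac{d\eta}{\eta}
-\mathbf 1_{R_n(1/\la)}(x)\log K .
$$
Indeed, the right hand side equals $-\log K$ if $x\in R_n(1/\la)$, and otherwise
it equals $\log\min(\eta_0\la,\,|V(x)-t_n(Tx)|)$. In both cases the claim follows
from \eqref{rec} and Lemma \ref{L_step}.

Integrate over $x$ using Lemma \ref{L_rare}, and sum over $n$. The left hand
sides telescope, because $T$ preserves Lebesgue measure. So \eqref{lower} yields
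$$
L(E)\geq\log(\eta_0\la)-\frac{C_1}{\beta}-C_1\la^{-\beta}\log(\kappa\la)
\geq\log\la-\log\frac1{\eta_0}-C_1\Big(\frac2\beta+\log\kappa\Big).
$$
As $b$ runs through the integers $\geq2$, the pair $(\eta_0,C_1)$ takes only
finitely many values. The constant can therefore be chosen to depend on $v$
alone. \qed

\end{document}
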